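\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title{Isospectral Quotients of Quantum Graphs:\\ An Exact Criterion and the Converse to Sunada's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two quotients of a symmetric quantum graph are isospectral. The theorem of Band, Parzanchevski and Ben-Shach requires the induced representations to be isomorphic. We replace this by finitely many linear conditions on their characters, which are sufficient for all invariant self-adjoint boundary conditions and necessary for generic ones. The new hypothesis is strictly weaker even for ordinary covers, over every graph with two independent cycles. The old hypothesis is nevertheless necessary for typical covers. For generic boundary conditions, almost every $n$-sheeted cover is determined among all covers by its spectrum, unless the base graph is a dumbbell, where this fails almost always. For Neumann conditions and rationally independent lengths we prove the same over $2$-connected graphs with a large complete minor.
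\end{abstract}

\section{Introduction}

Most negative answers to Kac's question \cite{Kac}, whether a spectrum determines a shape, come from group theory. Sunada \cite{Sunada} proved that the quotients of a manifold by two almost conjugate subgroups of a finite group are isospectral, and Gordon, Webb and Wolpert \cite{GWW} adapted this to planar domains. Gutkin and Smilansky \cite{GS} showed that simple quantum graphs with rationally independent edge lengths are told apart by their spectra. Symmetry forces lengths to repeat, and Band, Parzanchevski and Ben-Shach \cite{BPB,PB} used it to extend Sunada's theorem. They attach a quotient $\Gamma/R$ to each representation $R$ of a subgroup of the symmetry group $G$ of a quantum graph $\Gamma$, and prove that $\Gamma/R_1$ and $\Gamma/R_2$ are isospectral if
\begin{equation}\label{eq:ind}
\Ind_{H_1}^G R_1\cong\Ind_{H_2}^G R_2 .
\end{equation}
The construction was developed further in \cite{BBJL}, and Herbrich \cite{Her} showed that it accounts for all transplantable pairs of tiled drums.

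On manifolds, Sunada's condition is necessary for a generic invariant metric. This is due to Pesce \cite{Pesce}. Morozov and Shelukhin \cite{MS}, extending work of Zelditch \cite{Zel}, recently proved that in dimension at least two even the generic real eigenspaces are irreducible. For graphs the known results point the other way. Brooks \cite{Brooks} and Doyle and Herbrich \cite{DH} found isospectral pairs which do not come from Sunada's construction. Berkolaiko and Liu \cite{BL} found a non-free action for which two different irreducible representations have the same spectrum for all lengths. We know of no earlier analogue of Pesce's theorem for quantum graphs.

In this paper we find the exact hypothesis, and measure how far it is from \eqref{eq:ind}. Section \ref{sec:def} fixes the notation. The example of section \ref{sec:ex} shows that the direct analogue of Pesce's theorem is false, even for free actions, over every base graph with two independent cycles. Section \ref{sec:main} contains the necessary and sufficient condition (theorem \ref{thm:main}). In section \ref{sec:typ} we prove that it reduces to \eqref{eq:ind} for typical covers, both for a fixed group (theorem \ref{thm:G}) and for a fixed base graph (theorem \ref{thm:n}). Section \ref{sec:neu} treats Neumann conditions, where only the lengths may vary. A lemma on random permutations is proved in the appendix.

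\section{Quantum graphs, quotients and covers}\label{sec:def}

Let $\Gamma$ be a finite graph, possibly with loops and parallel edges. Each edge gives two directed edges, or \emph{bonds}, $b$ and $\bar b$. We write $\B$ for the set of bonds, $o(b)$ for the vertex at which $b$ starts, and $J$ for the operator on $\C^\B$ which exchanges $b$ with $\bar b$. A \emph{turn} is a pair $(b,c)$ with $o(c)=o(\bar b)$; the case $c=\bar b$ is allowed. A \emph{walk} is a sequence of bonds in which consecutive bonds form turns. A \emph{circuit} is a closed walk with no repeated bond, so it may use an edge once in each direction. A \emph{cycle} is a connected $2$-regular subgraph.

Let a finite group $G$ act on $\Gamma$. Denote by $\T$ the algebra of operators $T$ on $\C^\B$ which commute with $G$ and have $T_{cb}=0$ unless $o(c)=o(b)$. The numbers $t_{bc}=(TJ)_{cb}$, one for each orbit of turns, are coordinates on $\T$. For a function on the edges, let $F,F'\in\C^\B$ be its values and outgoing derivatives at the starting points of the bonds. The invariant self-adjoint boundary conditions for the Laplacian are those of the form
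\begin{equation}\label{eq:bc}
U(F+iF')=F-iF',
\end{equation}
with $U\in\T$ unitary \cite[theorem 1.4.4]{BK}. We consider only self-adjoint conditions.

\begin{defn}
A \emph{structure} is a pair $(L,U)$, where $L$ is the diagonal matrix of invariant positive edge lengths and $U\in\T$ is unitary. It is \emph{generic} if the coordinates of $Ue^{iL}$ are algebraically independent over $\mathbb Q$.
\end{defn}

The unitary group of $\T$ is connected and Zariski dense in $\T$. Hence for every choice of lengths, almost every $U$ gives a generic structure.

Let $\Phi_\Gamma(\lambda)$ be the $\lambda$-eigenspace. For a representation $R$ of $H\le G$, the multiplicity of $\lambda$ in the spectrum of $\Gamma/R$ is $\dim\Hom_H(R,\Phi_\Gamma(\lambda))$. By \cite[theorem 4.3]{BPB} it does not change when $R$ is induced to $G$. For a representation $R$ of $G$ we put
\[
\HH_R=\Hom_G(R,\C^\B),\qquad P_R(T)=\det(1-TJ\mid\HH_R),\quad T\in\T .
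\]
This polynomial is the secular determinant of Kottos and Smilansky \cite{KS} with indeterminate amplitudes. For free actions it is essentially the reciprocal of the multiedge $L$-function of Stark and Terras \cite{ST}.

Free actions are described by their base. Throughout, $X$ is a connected graph and $\beta$ is the rank of the free group $\pi_1X$. Assign elements $g_b\in G$ to the bonds of $X$, with $g_{\bar b}=g_b^{-1}$. The resulting \emph{$G$-cover} $\Gamma$ has bonds $(h,b)$, $h\in G$, running from $(h,o(b))$ to $(hg_b,o(\bar b))$. The structures on $\Gamma$ are the lifts of the structures on $X$. The \emph{holonomy} of a walk is the product of its $g_b$. We may assume that $g_b=1$ on a spanning tree, and the other edges then give a free basis of $\pi_1X$. A \emph{random $G$-cover} comes from a uniformly random homomorphism $\pi_1X\to G$, or equivalently from independent uniform $g_b$ on the edges.

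A \emph{representation of $\pi_1X$} will always be unitary with finite image. Any two of them factor through a common $G$, so they have spectra and polynomials $P_\rho$, and the choice of $G$ is immaterial. An $n$-sheeted cover $Y$ is given by a homomorphism $\pi_1X\to S_n$, and it is \emph{random} if this homomorphism is uniform. Let $\rho_Y$ be its permutation representation, in which $g$ has entries $1$ at the places $(\omega,\omega g)$. The spectrum of $\rho_Y$ is that of $Y$, and $P_{\rho_Y}$ is $\det(1-TJ)$ computed on $Y$ with the lifted $t_{bc}$. Two covers form a \emph{Sunada pair} if $\rho_Y\cong\rho_{Y'}$; this is condition \eqref{eq:ind} for trivial representations. \emph{With high probability} means with probability tending to $1$ as $n\to\infty$.

\section{A basic example}\label{sec:ex}

Suppose that $\beta\ge2$, and choose two edges $e,f$ outside a spanning tree. Let $m\ge6$ and $I=\{0,1,3\}\subset\Z_m$. We build a cover $Y_I$ with $n=m+3$ sheets, labelled by the $j\in\Z_m$ and by symbols $i'$, $i\in I$. The edge $e$ carries the permutation $x$ which sends $j$ to $j+1$ and fixes each $i'$. The edge $f$ carries $y=\prod_{i\in I}(i\;i')$, and all other edges carry the identity. Thus $Y_I$ is a ring of $m$ sheets with three more sheets attached. Define $Y_{-I}$ in the same way from $-I$.

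\begin{prop}\label{prop:ex}
For every $X$ with $\beta\ge2$ and every $n\ge9$, the connected $n$-sheeted covers $Y_I$ and $Y_{-I}$ are isospectral for all structures on $X$, and they are not a Sunada pair.
\end{prop}

\begin{proof}
Let $e_j$ be the lift of $e$ from sheet $j$ to sheet $j+1$. Removing these $m$ edges breaks $Y_I$ into $m$ pieces, of two kinds according to whether $j\in I$. For small $T$, eliminate the bonds inside the pieces by a Schur complement. This gives $\det(1-TJ)=\det(1-K)\prod_j\delta_j$, where $\delta_j$ is the determinant of piece $j$ and $K$ acts on the bonds $e_j,\bar e_j$. Piece $j$ contributes four entries to $K$:
\[
p_j\ (e_{j-1}\to e_j),\quad p'_j\ (\bar e_j\to\bar e_{j-1}),\quad r_j\ (e_{j-1}\to\bar e_{j-1}),\quad r'_j\ (\bar e_j\to e_j).
\]
These entries and $\delta_j$ depend only on the kind of the piece.

Expand $\det(1-K)$ over families of disjoint directed cycles of $K$. The net flow of a family is the same across every edge $e_j$. So the family is a single tour of the ring in one direction, or else it uses both or neither of $e_j,\bar e_j$ for each $j$. Recording these two states in a transfer matrix gives
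\[
\det(1-K)=\tr(M_0M_1\cdots M_{m-1})-\prod_jp_j-\prod_jp'_j,\qquad
M_j=\begin{pmatrix}1&-r'_j\\ r_j&p_jp'_j-r_jr'_j\end{pmatrix}.
\]
The product of the $M_j$ is a word in two $2\times2$ matrices, and replacing $I$ by $-I$ reverses this word cyclically. Its trace does not change, because a generic pair of $2\times2$ matrices is simultaneously similar to the pair of their transposes. This is a classical trace identity; see \cite{Hor}. The two covers therefore have the same polynomial $P$, and theorem \ref{thm:main} below shows that they are isospectral.

To distinguish the representations, note that $1-y=\sum_{i\in I}v_iv_i^*$, where $v_i$ is the difference of the basis vectors $i$ and $i'$. On the range of $1-y$, the operator $N_k=(1-y)x^k-1$ has, in the basis $\{v_i\}$, the entry $1$ at $(i,j)$ if $j=i+k$ and $0$ otherwise. Hence
\[
\tr(N_1N_2N_{-3})=\#\{i:\ i,\,i+1,\,i+3\in I\}
\]
is an invariant of the representation. It is positive for $I$, and it is zero for $-I$ because $m\ge6$.
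\end{proof}

In particular the two covers are isospectral with Neumann conditions, whatever the lengths. If $X$ is simple, has minimal degree at least $3$ and has distinct edge lengths, they are not isometric, since an isometry would commute with the projections to $X$. The gear graphs of \cite{DH} are also decorated rings, but their isospectrality is obtained by transplanting derivatives.

\section{Closed walks and isospectrality}\label{sec:main}

We return to an arbitrary action of $G$ on $\Gamma$. The example suggests that the spectrum records which turns a walk makes, but not their order.

\begin{defn}
The \emph{type} of a walk $b_0,\dots,b_m$ is the multiset $\mu$ of the orbits of its $|\mu|=m$ turns. For $g\in G$, let $N_\mu(g)$ be the number of walks of type $\mu$ with $gb_m=b_0$.
\end{defn}

We write $\langle N_\mu,\chi\rangle_G=|G|^{-1}\sum_gN_\mu(g)\overline{\chi(g)}$.

\begin{thm}\label{thm:main}
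Let $R_1,R_2$ be representations of subgroups of $G$. Let $\chi_1,\chi_2$ be the characters of their inductions to $G$, and $P_1,P_2$ the polynomials of these inductions. The following are equivalent.
\begin{enumerate}
\item[(i)] $\langle N_\mu,\chi_1\rangle_G=\langle N_\mu,\chi_2\rangle_G$ for every type $\mu$ with $1\le|\mu|\le|\B|$.
\item[(ii)] $P_1=P_2$.
\item[(iii)] $\Gamma/R_1$ and $\Gamma/R_2$ are isospectral for every structure.
\item[(iv)] For one generic structure, their spectra agree outside a finite set.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $R_1,R_2$ are representations of $G$.

(i)$\Leftrightarrow$(ii). An operator $M$ commuting with $G$ has trace $|G|^{-1}\sum_g\overline{\chi_R(g)}\tr(gM)$ on $\HH_R$. Since $\tr(g(TJ)^m)=\sum_{|\mu|=m}N_\mu(g)t^\mu$, we obtain
\begin{equation}\label{eq:log}
\log P_R=-\sum_{m\ge1}\frac1m\tr\bigl((TJ)^m\mid\HH_R\bigr)=-\sum_{|\mu|\ge1}\frac{t^\mu}{|\mu|}\langle N_\mu,\chi_R\rangle_G .
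\end{equation}
By the Cayley--Hamilton theorem on $\C^\B$, the traces with $m\le|\B|$ determine the others. This proves the equivalence. It also shows that $P_R$ has algebraic coefficients.

(ii)$\Rightarrow$(iii). Fix a real $\lambda$. By Green's formula, a solution of $-f''=\lambda f$ on an edge satisfies $\|F+iF'\|=\|F-iF'\|$ on the two bonds of that edge. So $f\mapsto F-iF'$ identifies the solutions on all edges with $\C^\B$, and $F+iF'=W(F-iF')$ for a unitary $W$. It has the form $W=D_0+D_1J$ with diagonal $D_0,D_1\in\T$. By \eqref{eq:bc}, the multiplicity of $\lambda$ on $\Gamma/R$ is the multiplicity of the eigenvalue $1$ of the unitary $UW$ on $\HH_R$. For small $z$,
\[
\det(1-zUW\mid\HH_R)=\det(1-zUD_0\mid\HH_R)\,P_R\bigl((1-zUD_0)^{-1}zUD_1\bigr).
\]
The first factor is also determined by $P_R$, because $\det(T\mid\HH_R)$ is the top degree part of $P_R$, normalized to equal $1$ at $T=1$. So $P_R$ determines the multiplicity.

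(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(ii). For $k\ne0$, write a solution with $\lambda=k^2$ as $\alpha_be^{iks}+\alpha_{\bar b}e^{ik(L_{bb}-s)}$, where $s$ is the coordinate along $b$. Away from the poles of $S$, condition \eqref{eq:bc} becomes $\alpha=M(k)\alpha$, where
\[
M(k)=S(k)e^{ikL}J,\qquad S(k)=\bigl((k+1)+(k-1)U\bigr)^{-1}\bigl((k-1)+(k+1)U\bigr).
\]
Put $\Delta_j(k)=P_j(S(k)e^{ikL})$. For real $k\neq0$ the matrix $M(k)$ is unitary. As $S'(k)\to0$ at infinity, $-iM^{-1}M'$ is positive definite for large real $|k|$. There the eigenphases of $M$ have positive derivatives, so the order of a zero $k$ of $\Delta_j$ is the multiplicity of $k^2$ on $\Gamma/R_j$. Apart from finitely many points, the non-real zeros come from negative eigenvalues, and there are finitely many of those.

Hence $\Delta_1/\Delta_2$ has finitely many zeros and poles. By Hadamard's theorem it equals $q(k)e^{ak}$ with $q$ rational. Each $\Delta_j$ is a finite sum $1+\sum_{\omega>0}c_\omega(k)e^{i\omega k}$ with rational functions $c_\omega$, and distinct exponentials are linearly independent over $\C(k)$. Comparing the lowest frequencies gives $a=0$ and $q=1$. Thus
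\begin{equation}\label{eq:delta}
P_1\bigl(S(k)e^{ikL}\bigr)=P_2\bigl(S(k)e^{ikL}\bigr)\quad\text{for all }k.
\end{equation}
Genericity has not been used so far. Since $S(1)=U$, the polynomial $P_1-P_2$ vanishes at $Ue^{iL}$, and so it is zero.
\end{proof}

\begin{rem*}
Condition \eqref{eq:ind} is the special case $\chi_1=\chi_2$ of (i), and by proposition \ref{prop:ex} it is strictly stronger. The proof of (iii) also works in the presence of an invariant real potential. Whether a determinant in the generators determines a representation has been studied for Coxeter groups in \cite{CST}.
\end{rem*}

\section{The converse for typical covers}\label{sec:typ}

\subsection{Walks determined by their turns}

For a $G$-cover of $X$, formula \eqref{eq:log} reads
\begin{equation}\label{eq:free}
\log P_\rho=-\sum_{m\ge1}\frac1m\sum_{b_1\cdots b_m\ \mathrm{closed}}t_{b_1b_2}\cdots t_{b_mb_1}\,\chi_\rho(g_{b_1}\cdots g_{b_m}),
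\end{equation}
where the walks are taken in $X$. Call a closed walk \emph{rigid} if every closed walk with the same multiset of turns is a cyclic shift of it. If $P_\rho=P_{\rho'}$, then $\rho$ and $\rho'$ have the same dimension, by comparison of degrees, and by \eqref{eq:free} their characters agree on all rigid walks.

\begin{lem}\label{lem:rigid}
Powers of circuits are rigid. So is a closed walk $\gamma_1\cdots\gamma_r$, $r\ge2$, if the $\gamma_i$ are nonempty, no two of them share a bond, and each either has no repeated bond or is a stretch of a power of a circuit.
\end{lem}

\begin{proof}
In a power of a circuit each bond has only one successor, which gives the first claim. For the second, a closed walk with the same turns enters the bonds of $\gamma_i$ exactly once, at the first bond of $\gamma_i$. While it stays among them its steps are forced, and their number is known. It then leaves to the first bond of $\gamma_{i+1}$.
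\end{proof}

If $\beta\le1$, it follows that $P_\rho$ always determines $\rho$. Together with proposition \ref{prop:ex}, this shows that \eqref{eq:ind} is generically necessary for \emph{all} covers of $X$ if and only if $\beta\le1$.

\subsection{A fixed group}

\begin{thm}\label{thm:G}
Let $G$ be a nontrivial finite group, $s=\lceil\sqrt{\log_2|G|}\,\rceil$ and $r\ge1$. Suppose that
\[
\beta\ge\log_2|G|+3s+2r .
\]
With probability at least $1-2^{1-r}$, a random $G$-cover $\Gamma$ of $X$ has the following property. For every generic structure and all representations $R_1,R_2$ of subgroups of $G$, the quotients $\Gamma/R_1$ and $\Gamma/R_2$ are isospectral if and only if \eqref{eq:ind} holds.
\end{thm}

\begin{proof}
It suffices to show that, with this probability, every element of $G$ is the holonomy of a circuit. We use a second moment argument in the manner of Erd\H{o}s and R\'enyi \cite{ER}.

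Fix a spanning tree. For every nonempty set $I$ of edges outside it, some circuit uses each edge of $I$ exactly once and no other edge outside the tree. Indeed, give a balanced orientation to the sum modulo $2$ of the fundamental cycles of $I$, and add both bonds of each remaining tree edge. The resulting directed graph is connected and balanced, so it has an Euler circuit.

Set aside $s$ edges $f_1,\dots,f_s$ outside the tree, and let $I$ run over the nonempty sets of the other $\beta-s$ such edges. After a reversal and a shift if necessary, the circuit of $I\cup\{f_j\}$ has holonomy $g_{f_j}w_{I,j}$. Here the word $w_{I,j}$ contains each letter of $I$ once and no other letter. For fixed $j$ these words are uniform and pairwise independent, since of any two of them one contains a letter that the other lacks. Let $A_j\subset G$ be the set of their values. By Chebyshev's inequality, a given element is missing from $A_j$ with probability at most
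\[
|G|/(2^{\beta-s}-1)\le2^{1-2s-2r}.
\]
By Markov's inequality, all the sets $G\setminus A_j$ have density at most $2^{-s-r}$, except with probability $s\,2^{1-s-r}\le2^{-r}$. The $g_{f_j}$ are independent of each other and of the $A_j$. So in that case the sets $g_{f_j}A_j$ fail to cover $G$ with probability at most $|G|\,2^{-s(s+r)}\le2^{-r}$.
\end{proof}

\begin{rem*}
The leading term $\log_2|G|$ cannot be lowered. If $G=\Z_2^k$ and $\beta<k$, the holonomies lie in a proper subgroup, so two different characters have the same spectrum on every $G$-cover.
\end{rem*}

\subsection{A fixed base graph}

We call $X$ a \emph{dumbbell} if $\beta=2$ and $X$ contains two cycles with no common vertex.

\begin{thm}\label{thm:n}
Let $\beta\ge2$, and let $Y$ be a random $n$-sheeted cover of $X$.
\begin{enumerate}
\item[(i)] If $X$ is not a dumbbell, then the following holds with high probability. For every generic structure, every representation of $\pi_1X$ isospectral to $Y$ is isomorphic to $\rho_Y$, and every cover isospectral to $Y$ is isomorphic to $Y$.
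\item[(ii)] If $X$ is a dumbbell, then with high probability there is a cover which is isospectral to $Y$ for all structures and does not form a Sunada pair with $Y$.
\end{enumerate}
\end{thm}

We first find enough rigid walks, and then reconstruct the representation from their traces.

\begin{lem}\label{lem:graph}
Suppose that $\beta\ge2$ and $X$ is not a dumbbell. There are $x_1,x_2,x_3\in\pi_1X$ and a finite set $\mathcal Y\subset\pi_1X$ with the following properties.
\begin{enumerate}
\item[(a)] Either $\{x_1,x_2,x_3\}\cup\mathcal Y$ is a free basis, or $x_1x_2x_3=1$ and $\{x_1,x_2\}\cup\mathcal Y$ is a free basis.
\item[(b)] For all positive exponents, $x_1^{m_1}x_2^{m_2}x_3^{m_3}$ is represented by a rigid walk. For each $y\in\mathcal Y$ there is an ordering $i,j,k$ of $1,2,3$ for which the same is true of $x_i^{m_1}x_j^{m_2}x_k^{m_3}y$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $X$ contains a subgraph $\Theta$ formed by three internally disjoint paths $\theta_1,\theta_2,\theta_3$ from a vertex $v$ to another vertex. The circuits $x_i=\theta_i\bar\theta_{i+1}$, with indices modulo $3$, share no bonds and satisfy $x_1x_2x_3=1$. So $x_1^{m_1}x_2^{m_2}x_3^{m_3}$ is rigid.

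Extend a spanning tree of $\Theta$ to one of $X$, and let $e$ be an edge outside both the tree and $\Theta$. Let $\eta$ be the walk which goes along the tree from $\Theta$ to $e$, crosses $e$, and returns along the tree to $\Theta$. It has no repeated bond, and it runs from some $p\in\Theta$ to some $q\in\Theta$. Every vertex of $\Theta$ lies on at least two of the $x_i$, so we may choose $i\ne k$ with $q$ on $x_i$ and $p$ on $x_k$. Let $\alpha$ be the part of $x_k$ from $v$ to $p$, let $\alpha'$ be the part of $x_i$ from $q$ to $v$, and put $y=\alpha\eta\alpha'$. The walk $(\alpha'x_i^{m_1})(x_j^{m_2})(x_k^{m_3}\alpha)\eta$ is rigid by lemma \ref{lem:rigid}. Up to factors from $\langle x_1,x_2\rangle$ on both sides, $y$ is the generator belonging to $e$. So these elements $y$ complete $x_1,x_2$ to a basis.

If there is no such $\Theta$, then $X$ has exactly $\beta$ cycles, and they share no edges. If $\beta=2$, they meet at a vertex. Let $x_1,x_2$ be these cycles based at that vertex, and let $x_3=\bar x_2\bar x_1$. Again we have three circuits with no common bonds.

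If $\beta\ge3$, orient the cycles as $C_1,\dots,C_\beta$ and pick a bond $e_i$ on each. The other edges form a spanning tree; let $x_i$ be the generator belonging to $e_i$. The bonds which lie on none of the $C_i$ form a connected balanced directed graph. Take an Euler circuit of it, and number the cycles in the order in which it passes the $\bar e_i$. Inserting $C_i^{m_i+1}$ just before $\bar e_i$ gives a rigid walk which represents $x_1^{m_1}\cdots x_\beta^{m_\beta}$, for any $m_i\ge0$. Take $\mathcal Y=\{x_4,\dots,x_\beta\}$.
\end{proof}

Let $V\subset\C^n$ be the orthogonal complement of the constants, and write $\langle u,v\rangle=u^*v$. An eigenvector of $x\in S_n$ with a simple eigenvalue is supported on one cycle of $x$. Let $\E(x)$ consist of one unit eigenvector for each simple eigenvalue other than $1$ whose cycle has length at least $n^{1/5}$. Let $\E^+(x)\subset\E(x)$ consist of those whose cycle has length at least $n^{9/10}$. We call a pair $x,y\in S_n$ \emph{good} if the following hold, also with $x$ and $y$ exchanged.
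\begin{enumerate}
\item[(G1)] $\E(x)\cup\E(y)$ spans $V$.
\item[(G2)] $\E^+(x)$ is not empty, and $\langle u,v\rangle\ne0$ for all $u\in\E^+(x)$ and $v\in\E(y)$.
\item[(G3)] The vectors $y^ju$, with $u\in\E^+(x)$ and $j\in\Z$, span $V$.
\end{enumerate}

\begin{lem}\label{lem:good}
Two independent uniform permutations form a good pair with high probability.
\end{lem}

This is proved in the appendix. The next proof recovers vectors from their triple products, a standard device in the theory of frames \cite{CW}.

\begin{lem}\label{lem:three}
Let $x_1,x_2,x_3\in S_n$ be pairwise good, and let $x'_1,x'_2,x'_3$ be unitary $n\times n$ matrices. If $\tr(x_1^{m_1}x_2^{m_2}x_3^{m_3})=\tr(x_1'^{m_1}x_2'^{m_2}x_3'^{m_3})$ for all integer exponents, then the two triples are unitarily conjugate.
\end{lem}

\begin{proof}
The matrices $x_i$ and $x_i'$ have the same eigenvalues with multiplicity. So each $u\in\E(x_i)$ has a partner $u'$, a unit eigenvector of $x'_i$ with the same simple eigenvalue. The projections $uu^*$ and $u'u'^*$ are given by the same polynomial in $x_i$ and in $x_i'$. Let $u,v,w$ range over $\E(x_1),\E(x_2),\E(x_3)$. Then passing to partners preserves the moduli of $\langle u,v\rangle$, $\langle v,w\rangle$, $\langle w,u\rangle$, and also the product of these three numbers.

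Fix $u_0,v_0,w_0$ in the respective sets $\E^+(x_i)$. By (G2), every inner product that we cancel below is nonzero. Choose the phases of all $v'$ and $w'$ so that their inner products with $u_0'$ equal those of $v$ and $w$ with $u_0$. The triple $(u_0,v,w)$ gives $\langle v',w'\rangle=\langle v,w\rangle$. Choose the phases of the other $u'$ so that $\langle u',v_0'\rangle=\langle u,v_0\rangle$. The triple $(u,v_0,w)$ gives $\langle w',u'\rangle=\langle w,u\rangle$, and then $(u,v,w_0)$ gives $\langle u',v'\rangle=\langle u,v\rangle$. The Gram matrices agree, so after a unitary conjugation every vector equals its partner.

Now let $v\in\E^+(x_2)$. Since $\tr(x_1^mvv^*ww^*)=\langle v,w\rangle\langle w,x_1^mv\rangle$, the vector $(x_1^m-x_1'^m)v$ is orthogonal to $\E(x_3)$. It is also orthogonal to the common eigenvectors $\E(x_1)$, hence to $V$ by (G1). Both $x_1^mv\in V$ and $x_1'^mv$ are unit vectors, so they are equal. By (G3), $x_1'=x_1$ on $V$. By unitarity $x_1'$ preserves the line of constants, and equality of traces gives $x_1'=x_1$. The hypothesis is cyclically symmetric, so the same holds for $x_2$ and $x_3$.
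\end{proof}

\begin{lem}\label{lem:four}
Let $x_1,x_2,x_3,y\in S_n$, and suppose that the pairs $(x_1,x_2)$, $(x_2,x_3)$ and $(x_1,y^{-1}x_3y)$ are good. If $y'$ is unitary and $\tr\bigl(x_1^{m_1}x_2^{m_2}x_3^{m_3}(y-y')\bigr)=0$ for all integer exponents, then $y'=y$.
\end{lem}

\begin{proof}
For $u\in\E(x_1)$ and $v\in\E^+(x_2)$ we have
\[
0=\tr\bigl(uu^*vv^*x_3^m(y-y')\bigr)=\langle u,v\rangle\,\langle x_3^{-m}v,(y-y')u\rangle .
\]
By (G2) and (G3), $(y-y')u$ is orthogonal to $V$. Comparing norms as before gives $y'u=yu$. In the same way, $\tr(x_1^mvv^*ww^*(y-y'))=0$ gives $y'^{-1}w=y^{-1}w$ for $w\in\E(x_3)$. Thus $y'=y$ on $\E(x_1)\cup y^{-1}\E(x_3)$, which spans $V$ by (G1) for the third pair. Equality of traces takes care of the constants.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:n}]
(i) Take the elements given by lemma \ref{lem:graph}. Each of the finitely many pairs needed in lemmas \ref{lem:three} and \ref{lem:four} is part of a free basis. Its image in $S_n$ is therefore an independent uniform pair, and with high probability all these pairs are good. Suppose that $\rho'$ is isospectral to $Y$ for a generic structure. By theorem \ref{thm:main} the two characters agree on the words of lemma \ref{lem:graph}(b). They do so for all integer exponents, because both images are finite. By lemma \ref{lem:three} we may assume that $\rho'=\rho_Y$ on $x_1,x_2,x_3$. By lemma \ref{lem:four} they then agree on $\mathcal Y$, and so on $\pi_1X$.

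By Dixon's theorem \cite{Dixon}, two independent uniform permutations generate $A_n$ or $S_n$ with high probability. If $\rho_{Y'}\cong\rho_Y$, the two representations have the same kernel, so $Y'$ comes from a faithful action of $A_n$ or $S_n$ on $n$ points. For $n\ge7$ such an action is the natural one up to relabelling. Hence $Y'\cong Y$.

(ii) Let $x,y$ be the permutations carried by the two cycles, and let $Y'$ be the cover given by $x^{-1},y^{-1}$. Fix a bridge separating the cycles. A closed walk which crosses it is a cyclic sequence of excursions to the two sides, each with holonomy a power of $x$ or of $y$. Reversing the order of the excursions, while keeping each one intact, preserves the multiset of turns. It changes the holonomy $w(x,y)$ into $w(x^{-1},y^{-1})^{-1}$. A permutation and its inverse have equal traces, and this also deals with the walks which do not cross the bridge. So $P_{\rho_Y}=P_{\rho_{Y'}}$ by \eqref{eq:free}.

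Suppose that $\langle x,y\rangle\supseteq A_n$ and $\rho_{Y'}\cong\rho_Y$. As in (i), some $\pi\in S_n$ conjugates $x,y$ to their inverses. Then $\pi^2$ centralizes $A_n$, so $\pi$, $\pi x$ and $\pi y$ all have square $1$. There are $(n!)^{1/2+o(1)}$ elements with square $1$, so this happens for at most $(n!)^{3/2+o(1)}$ of the $(n!)^2$ pairs.
\end{proof}

\section{Neumann boundary conditions}\label{sec:neu}

Neumann conditions are not generic. In this section we impose them at all vertices, and assume only that the edge lengths of $X$ are rationally independent. For a $d$-dimensional representation $\rho$ of $\pi_1X$, put
\[
Q_\rho(a,z)=\det\Bigl(\operatorname{diag}(a_v)\otimes1-\sum_bz_b\,E_{o(b),o(\bar b)}\otimes\rho(g_b)\Bigr).
\]
Here the $E_{vw}$ are matrix units indexed by the vertices of $X$. There is one variable $a_v$ for each vertex and one variable $z_b=z_{\bar b}$ for each edge.

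\begin{lem}\label{lem:Q}
If $\rho$ and $\rho'$ are isospectral, then $Q_\rho=Q_{\rho'}$.
\end{lem}

\begin{proof}
For Neumann conditions $S(k)=U=2K^*D^{-1}K-1$, where $K$ sums over the bonds leaving each vertex and $D$ is the diagonal matrix of the degrees $d_v$. By \eqref{eq:delta} and rational independence, $P_\rho(UZ)=P_{\rho'}(UZ)$ for every $Z=\operatorname{diag}(\zeta_b)$ with $\zeta_b=\zeta_{\bar b}$. In particular the dimensions agree. As in the Ihara--Bass formula \cite{Bass}, write $1-UZJ=(1+ZJ)-2K^*D^{-1}KZJ$ and use $ZJ(1+ZJ)^{-1}=(ZJ-Z^2)(1-Z^2)^{-1}$. This gives
\[
P_\rho(UZ)=\frac{\prod_e(1-\zeta_e^2)^d}{\prod_vd_v^{\,d}}\,Q_\rho(a,z),\qquad
a_v=d_v+\sum_{o(b)=v}\frac{2\zeta_b^2}{1-\zeta_b^2},\quad z_b=\frac{2\zeta_b}{1-\zeta_b^2}.
\]
The function $Q_\rho(a,z)/\prod_va_v^d$ depends only on the ratios $z_b/(a_{o(b)}a_{o(\bar b)})^{1/2}$. These ratios are local coordinates near $\zeta=0$, and the lemma follows.
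\end{proof}

At $a=1$, the expansion of $\log Q_\rho$ is \eqref{eq:free} with the weight of a closed walk replaced by $z_{b_1}\cdots z_{b_m}$.

\subsection{A fixed group}

Neumann eigenspaces are closed under complex conjugation, so a representation cannot be told from its conjugate. Typically this is the only loss.

\begin{prop}\label{prop:NG}
Let $X$ have $N\ge1$ cycles. With probability at least $1-|G|^2/N$, a random $G$-cover $\Gamma$ has the following property: $\Gamma/R_1$ and $\Gamma/R_2$ are isospectral if and only if the two induced characters have the same real part.
\end{prop}

\begin{proof}
Sufficiency follows from the preceding observation. For a cycle $C$, the coefficient of $\prod_{e\in C}z_e$ in $\log Q_\rho$ is $-2\operatorname{Re}\chi_\rho(C)$. Of two different cycles, each has an edge that the other lacks, so their holonomies are independent and uniform. By Chebyshev's inequality, a given element of $G$ is the holonomy of no cycle with probability at most $|G|/N$.
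\end{proof}

\subsection{A fixed base graph}

\begin{thm}\label{thm:Nn}
Let $X$ be a loopless $2$-connected graph with the complete graph $K_{21}$ as a minor. With high probability, a random $n$-sheeted cover $Y$ of $X$ has the following property. For Neumann conditions and any rationally independent lengths on $X$, every cover isospectral to $Y$ is isomorphic to $Y$.
\end{thm}

The minor is present whenever the average degree is large, and whenever the minimal degree is at least $3$ and the girth is large \cite[chapter 7]{Diestel}.

\begin{proof}
Let $\rho=\rho_Y$ and $\rho'=\rho_{Y'}$ have $Q_\rho=Q_{\rho'}$, and let $\chi,\chi'$ be their characters, which are real. As in theorem \ref{thm:n}, it suffices to prove that $\rho\cong\rho'$. We shall need only finitely many pairs to be good. They depend on $X$ alone, and each is part of a free basis, so we assume that they are good.

\emph{Step 1: minors.} The equality $Q_\rho=Q_{\rho'}$ passes to every connected minor of $X$. To delete an edge, set its variable to zero. To contract an edge $e$ with ends $p\ne q$, arrange that $g_e=1$, put $z_e=t$, add $t$ to $a_p$ and to $a_q$, and take the coefficient of $t^n$. A minor consisting of a single loop $x$ gives $\chi(x^m)=\chi'(x^m)$ for all $m$.

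\emph{Step 2: rings.} By a \emph{ring} we mean a cycle in which some pairwise vertex-disjoint edges have been doubled. Let $x_1,\dots,x_r$ be the loops formed by the doubled edges, in order, each joined to the base point along the cycle. Let $y$ be the cycle itself. We claim that if this ring is a minor of $X$, then
\begin{equation}\label{eq:ring}
\chi(x_1^{m_1}\cdots x_r^{m_r}y)=\chi'(x_1^{m_1}\cdots x_r^{m_r}y)\quad\text{for all }m_i\in\Z.
\end{equation}
Consider the terms of $\log Q$ which are linear in the variable of every undoubled edge. They come from walks which go round the ring once, and the two directions contribute equally. A doubled edge with holonomies $h,xh$ and variables $z,z'$ contributes the factor
\[
\sum_{j\ge0}(z+z'x)^{j+1}(z+z'x^{-1})^jh .
\]
Apart from $h$, the coefficient of $z^jz'^{j+1}$ is a nonzero multiple of $x^{j+1}$ plus powers $x^m$ with $-j<m\le j$. The coefficient of $z^{j+1}z'^j$ is $x^{-j}$ plus such powers. By induction on $j$ the coefficients span all the $x^mh$, which proves \eqref{eq:ring}.

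\emph{Step 3: a doubled cycle.} Let $X_0$ be a cycle of length $14$ with all its edges doubled, and let $X_1$ be $X_0$ together with all its chords. Then $X_1$ is a minor of $K_{21}$: merge seven extra vertices into alternate vertices of the cycle. Let $x_1,\dots,x_{14},y$ be the basis of $\pi_1X_0$ defined as in step 2. We obtain rings by keeping some disjoint doubled edges, and one edge from each of the other pairs. Thus $\chi=\chi'$ on all words
\[
x_1^{m_1}x_3^{m_3}x_5^{m_5}\,g\,x_{11}^{m_{11}}x_{13}^{m_{13}}y,\qquad g\in\{1,x_6,\dots,x_{10}\}.
\]
Choose $u\in\E(x_1)$. By step 1 its eigenvalue is also simple for $\rho'(x_1)$, with a unit eigenvector $u'\in V$. Replacing the power of $x_1$ by the spectral projection, we find that
\[
\bigl\langle x_5^{-m_5}x_3^{-m_3}u,\ g\,x_{11}^{m_{11}}x_{13}^{m_{13}}yu\bigr\rangle
\]
is the same for $(\rho,u)$ and for $(\rho',u')$.

By (G2), the span of the $x_3^mu$ contains $\E^+(x_3)$. So by (G3) the vectors on the left span $V$. The vectors $x_{11}^{m_{11}}x_{13}^{m_{13}}yu$ span $V$ for the same reason, since $yu$ belongs to $\E(yx_1y^{-1})$ up to a phase. Choose a basis of $V$ from each family, giving isomorphisms $A,B:\C^{n-1}\to V$. The corresponding vectors for $\rho'$ give maps $A',B':\C^{n-1}\to V$ with $A^*\rho(g)B=A'^*\rho'(g)B'$. The case $g=1$ shows that $A'$ and $B'$ are invertible. Dividing by this case gives $B^{-1}\rho(g)B=B'^{-1}\rho'(g)B'$. Hence $\rho$ and $\rho'$ are isomorphic on $\langle x_6,\dots,x_{10}\rangle$, and after a unitary conjugation they are equal there.

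Now apply \eqref{eq:ring} and lemma \ref{lem:four} with the three loops $x_6,x_8,x_{10}$. We get $\rho=\rho'$ on $y$, on $yx_i$ for $i<6$, and on $x_iy$ for $i>10$, hence on $\pi_1X_0$. Each chord closes up an arc of $X_0$ of length at least $7$, and so lies on a ring with three doubled edges. Lemma \ref{lem:four} therefore extends the equality to $\pi_1X_1$.

\emph{Step 4: the rest of $X$.} A minimal subgraph of $X$ which contracts onto $X_1$ is $2$-connected and has the same fundamental group as $X_1$. We reach $X$ from it by repeatedly adding a path whose ends $p\ne q$ lie in the current subgraph $X'$, and which is otherwise disjoint from $X'$. Each $X'$ is $2$-connected. Suppose that $\rho=\rho'$ on $\pi_1X'$.

We claim that $X'$ has a $K_9$ minor with $p$ and $q$ in different branch sets. Take a $K_{10}$ minor whose branch sets $B_1,\dots,B_{10}$ cover $X'$. We may assume that $p,q\in B_{10}$. Contract $B_1,\dots,B_9$ to nine vertices. No single vertex separates $\{p,q\}$ from these nine: a vertex of $B_{10}$ does not because $X'$ is $2$-connected, and a contracted vertex does not because $B_{10}$ is adjacent to the other eight. By Menger's theorem there are disjoint paths from $p$ and $q$ to two different contracted vertices. Adding these paths to the branch sets proves the claim.

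In this $K_9$, join three disjoint triangles in a chain from $p$ to $q$, entering and leaving each triangle at different vertices. Together with the new path, the chain contracts to a ring with three doubled edges. Its loops $x_1,x_2,x_3$ lie in $\pi_1X'$, and its cycle $y$ generates the enlarged group together with $\pi_1X'$. By \eqref{eq:ring} and lemma \ref{lem:four}, $\rho(y)=\rho'(y)$. This completes the induction.
\end{proof}

\section{Summary and open questions}

Theorem \ref{thm:main} replaces the hypothesis \eqref{eq:ind} of \cite{BPB} by the weakest one which gives isospectrality for all invariant self-adjoint structures. For covers, the relation between the two hypotheses is now known over every base graph. They always agree if $\beta\le1$. If $\beta\ge2$ they differ in every degree $n\ge9$, yet they agree for almost all $n$-sheeted covers, with the dumbbell as the only exception.

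For Neumann conditions our results are not complete. Theorem \ref{thm:Nn} needs a large minor, and we do not know whether it holds for every loopless $2$-connected graph with $\beta\ge2$. Proposition \ref{prop:NG} reaches the order $\beta\asymp\log|G|$ of theorem \ref{thm:G} only when $X$ has exponentially many cycles, which leaves open the case of Cayley graphs, where $X$ has one vertex. We also do not know whether the term $3s$ in theorem \ref{thm:G} can be removed. Finally, proposition \ref{prop:ex} and theorem \ref{thm:n}(ii) both rest on reversing a word across a narrow cut. It would be interesting to know whether, for permutation representations, every failure of the generic converse has such an origin.

\appendix
\section{Eigenvectors of random permutations}

We prove lemma \ref{lem:good}. By symmetry it suffices to treat one order of $x,y$.

In a uniform permutation the expected number of $\ell$-cycles is $1/\ell$. The expected number of ordered pairs of distinct cycles with lengths $\ell,\ell'$ is at most $1/(\ell\ell')$. Two such cycles have $\gcd(\ell,\ell')$ eigenvalues in common, and
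\begin{equation}\label{eq:gcd}
\sum_{\ell,\ell'\le n}\frac{\gcd(\ell,\ell')}{\ell\ell'}=O(\log^3n).
\end{equation}
Let $K_x=\E(x)^\perp$, and let $\Lambda$ be the union of the cycles of $x$ of length at least $n^{9/10}$. By Markov's inequality, with high probability
\[
\dim K_x,\ \dim K_y\le D:=\lfloor n^{0.21}\rfloor,\qquad|\Lambda|\ge n-n^{0.95},
\]
and no cycle of $x$ is longer than $n-n^{9/10}$. We assume all this. Since $|\Lambda|>D$, the set $\E^+(x)$ is not empty. The space $K_x$ contains the constants. It is defined over $\mathbb Q$, because the eigenvalues occurring in $\E(x)$ are closed under Galois conjugation. We condition on $x$ and on the cycle type of $y$, so that $y$ is a fixed permutation $y_0$ with its points relabelled by a uniform $\pi\in S_n$.

\medskip\noindent\emph{Proof of} (G1). We show the following. Let $n/2\le m\le n$, and let $K,K'\subset\C^m$ be rational subspaces of dimension at most $D$ which contain the constants. Then for uniform $\pi\in S_m$, the space $K\cap\pi K'$ consists of the constants with high probability. Applied to $K_x$ and $K_{y_0}$, this is (G1).

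Reduce $K\cap\Z^m$ and $K'\cap\Z^m$ modulo $2$. This gives binary codes $C,C'$ of dimension at most $D$, both containing the word of all ones. If $\dim(K\cap\pi K')\ge2$, the integer points of this space reduce to a subcode of $C\cap\pi C'$ of dimension at least $2$. So $C$ and $\pi C'$ have a common word of weight between $1$ and $m/2$. A common word of weight between $D$ and $m/2$ occurs with probability at most $4^D/\binom mD\to0$. The words of $C$ of weight less than $D$ are spanned by at most $D$ of them, so they are all supported in one set of size at most $D^2$. The same holds for $C'$. After relabelling, these two sets meet with probability at most $D^4/m\to0$.

\medskip\noindent\emph{Proof of} (G2). Fix $u\in\E^+(x)$, supported on a cycle $C$, and $v\in\E(y_0)$. Then $\langle u,\pi v\rangle=\sum_i\overline{u(\pi i)}\,v(i)$. Choose $\lfloor n^{1/5}/2\rfloor$ disjoint pairs of consecutive points on the cycle which supports $v$. On each pair $v$ takes two different values. Call a pair \emph{active} if $\pi$ sends exactly one of its points into $C$. We have $n^{9/10}\le|C|\le n-n^{9/10}$. So for large $n$ each pair is active with probability at least $n^{-1/10}$, given the images of the earlier pairs. Hence at least $n^{1/10}/5$ pairs are active, except with probability $O(n^{-1/10})$.

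Condition on $\pi$ up to exchanges within the pairs. The inner product becomes a constant plus a sum $\sum\pm c_j$ with independent signs, where $c_j\ne0$ for the active pairs. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}, such a sum with $k$ nonzero terms takes any given value with probability $O(k^{-1/2})$; complex terms are first projected to a suitable real line. So $\langle u,\pi v\rangle=0$ with probability $O(n^{-1/20})$.

This event is unchanged when the two eigenvalues are conjugated by the same Galois automorphism. For cycles of lengths $\ell,\ell'$, the pairs of eigenvalues form at most $\tau(\ell)\tau(\ell')\gcd(\ell,\ell')$ Galois orbits, where $\tau$ counts divisors. By \eqref{eq:gcd}, the expected total number of orbits is $n^{o(1)}$. A union bound proves (G2).

\medskip\noindent\emph{Proof of} (G3). Let $W$ be the orthogonal complement of the vectors in (G3). It is invariant under $y$, so each $v\in\E(y)$ either lies in $W$ or is orthogonal to it. The first case is excluded by (G2), so $W\subset K_y$. Also, if $f\in W$, then the function equal to $f$ on $\Lambda$ and to $0$ elsewhere lies in $K_x$. Thus $f|_\Lambda$ belongs to the restrictions of both $K_x$ and $K_y$ to $\Lambda$. Condition on the set $\pi^{-1}\Lambda$ and apply the statement proved for (G1) to these restrictions. With high probability, every $f\in W$ is constant on $\Lambda$.

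By invariance, $f$ is then constant on each image of $\Lambda$ under a power of $y$. These images all meet $\Lambda$, since $|\Lambda|>n/2$. They cover all points unless some cycle of $y$ avoids $\Lambda$. For uniform $y$ that has probability at most $\sum_\ell\ell^{-1}n^{-\ell/20}\to0$. Hence $W$ consists of the constants. \qed

\end{document}
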